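\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Y}{\mathcal Y}
\newcommand{\HK}{\mathcal H_K}
\newcommand{\NN}{\mathcal N}
\newcommand{\LY}{\mathcal L(\mathcal Y)}
\newcommand{\Co}{\mathcal C_0}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\xh}{\hat X}
\newcommand{\de}{\,{\rm d}}
\newcommand{\no}[1]{\left\|#1\right\|}
\newcommand{\scal}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Universality of translation invariant operator valued kernels:\\ a spectral characterization and amenability}
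\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient spectral condition for the universality of a translation invariant operator valued kernel on a locally compact abelian group. It replaces a sufficient condition of Carmeli, De Vito, Toigo and Umanit\`a. For integrable matrix valued kernels it says that the determinant of the Fourier transform vanishes identically on no open set. On a countable group, we prove that the earlier condition is necessary for all finitely supported matrix valued kernels if and only if the group is amenable.
\end{abstract}

\section{Introduction}

A kernel method can learn an arbitrary target only if its reproducing kernel Hilbert space (RKHS) is large enough. This requirement is called universality. It was studied for scalar kernels in \cite{ste01,mxz06}, and in \cite{cmpy08,cdtu} for kernels $K$ whose RKHS $\HK$ consists of functions from an input space $X$ to a Hilbert space $\Y$. Carmeli, De Vito, Toigo and Umanit\`a \cite{cdtu} ask that $\HK$ be dense in $L^2(X,\mu;\Y)$ for every probability measure $\mu$. When $\HK\subset\Co(X;\Y)$, they prove that this amounts to density in $\Co(X;\Y)$.

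If $X$ is an abelian group and $K$ is translation invariant, then
\[
K(x,t)=\int_{\xh}\chi(x-t)\de Q(\chi)
\]
for a positive operator valued measure $Q$ on the dual group, and one would like to read universality from $Q$. By \cite[Propositions 15 and 16]{cdtu}, it is necessary that $\supp Q=\xh$. If $Q$ has an operator density $B$ with respect to a measure $\nu$, it is sufficient that
\begin{equation}\label{old}
\supp\nu=\xh\quad\text{and}\quad B(\chi)\text{ is injective for $\nu$-almost all }\chi .
\end{equation}
The same paper obtains a characterization when $X$ is compact or $\Y=\C$.

The scalar theory has since been developed in \cite{sfl11,sz21}, and extended to compact homogeneous spaces and to symmetric spaces in \cite{sdsm26}. For operator valued kernels, Guella \cite{gue20} expresses universality as integral strict positive definiteness and decides it for mixtures of universal scalar kernels. He also shows that universality of all the scalar kernels $\scal{K(x,t)y}{y}$, $y\ne0$, is not enough. To our knowledge, the gap between the two spectral conditions of \cite{cdtu} has remained open, even for $2\times2$ kernels on the line.

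We address three questions:
\begin{itemize}
\item which measures $Q$ give universal kernels;
\item when universality can be read from the single operators $B(\chi)$;
\item on which groups the injectivity condition is necessary for finitely supported kernels.
\end{itemize}

The first part of the paper, Section~\ref{general}, contains the main result. It answers the first question with no assumption on $Q$ or on the dimension of $\Y$. Let $\HK(U)$ be the space of functions in $\HK$ with frequencies in the open set $U$. When $\HK\subset\Co(X;\Y)$, put
\begin{equation}\label{rho0}
\rho(\chi,y)=\inf_{U\ni\chi}\ \sup\{|\scal{f(0)}{y}| : f\in\HK(U),\ \no f_\infty\le1\}.
\end{equation}
Although it is defined by a uniform norm, $\rho(\chi,y)$ is always the length of the orthogonal projection of $y$ onto a closed subspace $\Y_\chi$, the {\em fibre} of $K$ at $\chi$. Theorem~\ref{main} states that $K$ is universal if and only if $\Y_\chi=\Y$ for a dense set of $\chi$. The fibres are a pointwise counterpart of the range functions of the $L^2$ theory \cite{hel64}. The proof uses two classical tools of scalar harmonic analysis: local units, and the duality argument behind Eberlein's description of Fourier--Stieltjes transforms \cite[Sections 2.6 and 1.9]{rud62}.

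In the second part we compute the fibres for regular densities (Section~\ref{density}). In particular, for an integrable matrix valued kernel,
\[
K\text{ is universal}\iff\{\chi:\det B(\chi)\ne0\}\text{ is dense in }\xh .
\]
Section~\ref{noncompact} shows that integrability is the exact threshold. On every non-compact abelian group and for every $\Y$, there are universal kernels with $B(\chi)$ of rank at most one. They can be chosen integrable against any prescribed weight that vanishes at infinity.

In the third part, Section~\ref{countable}, $X$ is any countable group and the kernels are matrix valued and finitely supported. Condition \eqref{old} then takes the form of injectivity on $\ell^2$ of the convolution operator $L_K$, and
\[
L_K\text{ injective on }\ell^2\ \Longrightarrow\ K\text{ universal}\ \Longrightarrow\ K\text{ compact-universal}.
\]
Theorem~\ref{amen} shows that each arrow can be reversed if and only if $X$ is amenable. The amenable case is an argument of Elek \cite{ele03}. For the converse we construct, on every non-amenable group and for each $1\le p<2$, a finitely supported convolution operator that is injective on $\ell^p$ and has fewer output than input components. Bartholdi \cite{bar19} obtained such operators with injectivity on finitely supported functions. For groups containing a free group, related $\ell^p$ phenomena are due to Willis, see \cite{cho09}. Our construction transfers to groups the graph codes of \cite{tan81,ss96}, with an almost Euclidean inner subspace as in \cite{glw08}.

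Section~\ref{examples} applies the results to some classes of kernels and shows that the remaining hypotheses of Section~\ref{density} are needed.

\section{Background}

This section fixes the notation and collects the facts we take from \cite{cdtu}, whose results are numbered as in the arXiv version.

\subsection{Notations and assumptions}

Throughout, $X$ is a locally compact second countable group with identity $e$ and right Haar measure ${\rm d}x$. The space $\Y\ne\{0\}$ is a complex separable Hilbert space, with scalar product linear in the first argument, and $\LY$ is its algebra of bounded operators. We write $u\otimes\overline v$ for the operator $y\mapsto\scal yv u$. Positive measures are Borel and finite on compact sets.

A {\em vector measure} is a measure $M=h\mu$, with $\mu$ positive and $h\in L^1(X,\mu;\Y)$. For bounded continuous $f:X\to\Y$ we put
\[
(f,M)=\int_X\scal{f(x)}{h(x)}\de\mu(x),\qquad \no M=\int_X\no{h(x)}\de\mu(x).
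\]
One can always choose $\mu$ to be a probability measure and $h$ to be bounded. We identify $\varphi\in L^1(X;\Y)$ with $\varphi\de x$. Every bounded functional on $\Co(X;\Y)$ has the form $(\cdot,M)$ with $\no M$ equal to its norm \cite[Theorem 7]{cdtu}.

\subsection{Translation invariant kernels}

A reproducing kernel $K:X\times X\to\LY$ is {\em Mercer} if the elements of $\HK$ are continuous, and it is a {\em $\Co$-kernel} if $\HK\subset\Co(X;\Y)$. From now on, {\em kernel} means a Mercer kernel such that $K(zx,zt)=K(x,t)$ for all $x,t,z\in X$. We write $K_e(x)=K(x,e)$.

The functions $K(\cdot,t)y$ are total in $\HK$, and $\no f_\infty\le\no{K(e,e)}^{1/2}\no f_K$. Left translations form a continuous unitary representation on $\HK$ \cite[Proposition 11 and Lemma 1]{cdtu}. If $K(x,t)=\gamma_x^*\gamma_t$ for bounded operators $\gamma_x$ from $\Y$ to a Hilbert space $\mathcal H$, then $\HK$ consists of the functions $x\mapsto\gamma_x^*u$ with $u\in\mathcal H$ \cite[Proposition 1]{cdtu}. One calls $\gamma$ a feature map and $\mathcal H$ a feature space.

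\begin{definition}
A kernel $K$ is {\bf universal} if $\HK$ is dense in $L^2(X,\mu;\Y)$ for all probability measures $\mu$. It is {\bf compact-universal} if this holds for all compactly supported probability measures.
\end{definition}

In \cite{cdtu} the first term is reserved for $\Co$-kernels, for which it is equivalent to density in $\Co(X;\Y)$ \cite[Theorem 1]{cdtu}. We say that $M$ {\em annihilates} a space of functions if $(f,M)=0$ for all $f$ in that space. The following duality is standard, see \cite{cmpy08,cdtu,gue20}.

\begin{lemma}\label{dual}
A bounded continuous function $g$ lies in the closure of $\HK$ in $L^2(X,\mu;\Y)$ for every probability measure $\mu$ if and only if $(g,M)=0$ for every $M$ annihilating $\HK$. The kernel $K$ is universal if and only if no $M\neq0$ annihilates $\HK$.
\end{lemma}
\begin{proof}
Given a probability measure $\mu$, a function $h\in L^2(X,\mu;\Y)$ is orthogonal to $\HK$ exactly when $h\mu$ annihilates $\HK$. Every vector measure has the form $h\mu$ with such $\mu$ and $h$.
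\end{proof}

\subsection{Abelian groups}

If $X$ is abelian we write it additively, so that $K_e$ becomes $K_0$. The Fourier transform of a vector measure is the continuous function $\hat M(\chi)=\int\overline{\chi(x)}\de M(x)$, and it determines $M$. The Haar measure ${\rm d}\chi$ is normalized by the Plancherel theorem. If $k\in L^1(X)$, then $k*M\in L^1(X;\Y)$ has transform $\hat k\hat M$.

By the SNAG theorem \cite{fol95} there is a projection valued measure $P$ on $\xh$, acting on $\HK$, such that $f(\cdot+x)=\int\chi(x)\de P(\chi)f$. Let $E:\HK\to\Y$ be the evaluation at $0$ and put $Q(Z)=EP(Z)E^*$. Then
\[
K(x,t)=\int_{\xh}\chi(x-t)\de Q(\chi).
\]
Up to the change of variable $\chi\mapsto\chi^{-1}$, this is the measure of \cite[Theorem 5]{cdtu}. For open $U\subset\xh$ we set $\HK(U)=\ran P(U)$. The translates of the functions $E^*y$ are total in $\HK$, so $\HK(U)$ is the closed span of the functions
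\begin{equation}\label{total}
(P(Z)E^*y)(x)=\int_Z\chi(x)\de Q(\chi)y,\qquad Z\subset U\text{ Borel},\ y\in\Y .
\end{equation}

For $f\in\HK$ and $k\in L^1(X)$ define
\[
f_k=\int_X\overline{k(s)}f(\cdot+s)\de s=\int_{\xh}\overline{\hat k(\chi)}\de P(\chi)f\in\HK .
\]
If $\hat k=0$ outside $U$, then $f_k\in\HK(U)$. If $\hat k=1$ on $U$ and $f\in\HK(U)$, then $f_k=f$. Fubini's theorem gives
\begin{equation}\label{adj}
(f,k*M)=(f_k,M).
\end{equation}

\section{Universal kernels on abelian groups: main results}

In this section $X$ is abelian. We first characterize all the universal kernels, and then make the condition explicit when $Q$ has a regular density.

\subsection{Arbitrary kernels}\label{general}

To cover kernels that are not $\Co$, we insert a weight in \eqref{rho0}. Let $\mathcal W$ be the set of continuous $w:X\to(0,1]$ such that $w(0)=1$ and $wf\in\Co(X;\Y)$ for all $f\in\HK$.

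\begin{definition}
For $\chi\in\xh$ and $y\in\Y$ let
\[
\rho(\chi,y)=\inf_{U,w}\ \sup\{|\scal{f(0)}y| : f\in\HK(U),\ \no{wf}_\infty\le1\},
\]
where $U$ runs over the open neighbourhoods of $\chi$ and $w$ over $\mathcal W$. The {\bf fibre} $\Y_\chi$ is the set of $y\in\Y$ such that the function $x\mapsto\chi(x)y$ lies in the closure of $\HK$ in $L^2(X,\mu;\Y)$ for every probability measure $\mu$.
\end{definition}

By \eqref{total}, $\rho(\chi,\cdot)$ depends only on the restriction of $Q$ to an arbitrarily small neighbourhood of $\chi$. For a $\Co$-kernel the infimum over $w$ is attained at $w=1$, and $\rho$ is given by \eqref{rho0}.

\begin{theorem}\label{main}
Let $K$ be a kernel on an abelian group. Each fibre $\Y_\chi$ is a closed subspace, and the orthogonal projection $\Pi_\chi$ onto it satisfies
\begin{equation}\label{formula}
\rho(\chi,y)=\no{\Pi_\chi y}\qquad y\in\Y .
\end{equation}
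Moreover, the following conditions are equivalent.
\begin{itemize}
\item[\rm (a)] $K$ is universal.
\item[\rm (b)] $\rho(\chi,y)=\no y$ for all $\chi\in\xh$ and $y\in\Y$.
\item[\rm (c)] There is a dense set of $\chi\in\xh$ such that $\rho(\chi,y)>0$ for all $y\ne0$.
\end{itemize}
If $K$ is a $\Co$-kernel, they are also equivalent to:
\begin{itemize}
\item[\rm (d)] There is $C<\infty$ such that, for every non-empty open $U\subset\xh$ and every unit vector $y$, some $f\in\HK(U)$ satisfies $\scal{f(0)}y=1$ and $\no f_\infty\le C$.
\end{itemize}
In that case {\rm (d)} holds with every $C>1$.
\end{theorem}

The proof rests on a dual description of $\rho$. Put
\[
\NN=\{\varphi\in L^1(X;\Y):\varphi\text{ annihilates }\HK\},\qquad
\NN_\chi=\{\hat\varphi(\chi):\varphi\in\NN\}.
\]

\begin{proposition}\label{key}
Let $\chi\in\xh$.
\begin{itemize}
\item[\rm (i)] If a vector measure $M$ annihilates $\HK(U)$ for some open $U\ni\chi$, then $\hat M(\chi)\in\NN_\chi$.
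\item[\rm (ii)] $\rho(\chi,y)=\dist(y,\NN_\chi)$ for all $y\in\Y$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) By Lemma~\ref{units} in the appendix there is $k\in L^1(X)$ with $\hat k(\chi)=1$ and $\hat k=0$ outside $U$. For every $f\in\HK$ we have $f_k\in\HK(U)$, so $(f,k*M)=0$ by \eqref{adj}. Hence $k*M\in\NN$, and its transform at $\chi$ is $\hat M(\chi)$.

(ii) Fix an open $U\ni\chi$ and $w\in\mathcal W$, and let $\theta\le\no y$ be the corresponding supremum in the definition of $\rho$. The functional $wf\mapsto\scal{f(0)}y$ has norm $\theta$ on the subspace $w\HK(U)$ of $\Co(X;\Y)$. By the Hahn--Banach theorem there is a vector measure $M$ with $\no M=\theta$ and
\[
\scal{f(0)}y=(wf,M)=(f,wM)\qquad f\in\HK(U).
\]
Thus $y\delta_0-wM$ annihilates $\HK(U)$. By (i), $z=y-\widehat{wM}(\chi)$ belongs to $\NN_\chi$, and $\no{y-z}\le\no{wM}\le\theta$. This proves that $\dist(y,\NN_\chi)\le\rho(\chi,y)$.

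For the opposite inequality take $\varphi\in\NN$ and $\epsilon>0$, and put $z=\hat\varphi(\chi)$. Let $k_n$ and $\omega_n$ be given by Lemma~\ref{units} at $\chi$. Then
\begin{equation}\label{freeze}
(k_n*\varphi)(x)-k_n(x)z=\int_X\bigl(k_n(x-t)-\overline{\chi(t)}k_n(x)\bigr)\varphi(t)\de t .
\end{equation}
The $L^1$ norm of this function is at most $\int\omega_n(t)\no{\varphi(t)}\de t$, which tends to $0$ by dominated convergence. Fix $k=k_n$ such that $\psi=k*\varphi-kz$ has $\no\psi_1\le\epsilon$. Let $U$ be an open neighbourhood of $\chi$ on which $\hat k=1$.

Choose compact sets $C_1\subset C_2\subset\dots$ covering $X$, with $0\in C_1$ and $\int_{X\setminus C_j}\no\psi\le4^{-j}\epsilon$. Choose compactly supported continuous $u_j:X\to[0,1]$ equal to $1$ on $C_j$, and put $w=\sum_{j\ge1}2^{-j}u_j$. Then $w$ vanishes at infinity, $w=1$ on $C_1$, and $w\ge2^{-j}$ on $C_{j+1}$. Hence $w\in\mathcal W$ and
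\[
\int_X\frac{\no{\psi(x)}}{w(x)}\de x\le\epsilon+\sum_{j\ge1}2^j4^{-j}\epsilon=2\epsilon .
\]

Let $f\in\HK(U)$ with $\no{wf}_\infty\le1$. Since $f_k=f$, equation \eqref{adj} gives $(f,k*\varphi)=(f,\varphi)=0$ and $(f,kz)=\scal{f(0)}z$. Therefore $|\scal{f(0)}z|=|(f,\psi)|\le2\epsilon$. As $\no{f(0)}\le1$, we get $|\scal{f(0)}y|\le\no{y-z}+2\epsilon$. Thus $\rho(\chi,y)\le\no{y-z}$ for every $z\in\NN_\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{key}(i) with $U=\xh$, the vectors $\hat M(\chi)$ with $M$ annihilating $\HK$ are exactly the elements of $\NN_\chi$. Since $(\chi y,M)=\langle y,\hat M(\chi)\rangle$, Lemma~\ref{dual} gives
\begin{equation}\label{perp}
\Y_\chi=\NN_\chi^\perp .
\end{equation}
Formula \eqref{formula} now follows from Proposition~\ref{key}(ii).

If (a) holds, then $\NN=\{0\}$, which gives (b), and (b) implies (c). Assume (c), so that $\NN_\chi=\{0\}$ on a dense set. If $M$ annihilates $\HK$, the continuous function $\hat M$ vanishes on this set. Hence $M=0$, and (a) follows from Lemma~\ref{dual}.

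For a $\Co$-kernel we use \eqref{rho0}. After rescaling $f$, (b) gives (d) for every $C>1$. Conversely, (d) gives $\rho(\chi,y)\ge\no y/C$, hence (c).
\end{proof}

\subsection{Kernels with an operator density}\label{density}

We write $Q=B\nu$ if $\nu$ is a positive measure on $\xh$, each $B(\chi)\in\LY$ is positive, the functions $\scal{B(\cdot)y}{y'}$ are $\nu$-integrable, and $\scal{Q(Z)y}{y'}=\int_Z\scal{B(\chi)y}{y'}\de\nu(\chi)$. Such a pair exists whenever $\dim\Y<\infty$ or $X$ is compact \cite[Proposition 13]{cdtu}. The next lemma is implicit in the proof of \cite[Proposition 16]{cdtu}.

\begin{lemma}\label{null}
Let $Q=B\nu$ and $\varphi\in L^1(X;\Y)$. Then $\varphi\in\NN$ if and only if $B(\chi)\hat\varphi(\chi)=0$ for $\nu$-almost all $\chi$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, $\int|\scal{By}{y'}|\de\nu\le\|Q(\xh)\|\no y\no{y'}$. So Fubini's theorem applies to \eqref{total} and gives
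\[
(P(Z)E^*y,\varphi)=\int_Z\scal y{B(\chi)\hat\varphi(\chi)}\de\nu(\chi).
\]
Let $Z$ run over the Borel sets and $y$ over a countable dense subset of $\Y$.
\end{proof}

\begin{remark}\rm
The results of \cite[Section 5.2]{cdtu} on universality are special cases of Theorem~\ref{main}. If $\chi\notin\supp Q$, then $\HK(U)=\{0\}$ for small $U\ni\chi$, so $\Y_\chi=\{0\}$. Under \eqref{old}, Lemma~\ref{null} gives $\NN=\{0\}$, so all the fibres equal $\Y$. If $X$ is compact, $\xh$ is discrete and the lemma gives $\NN_\chi=\ker Q(\{\chi\})$.
\end{remark}

We say that $B$ is {\em regular} at $\chi_0$ if, on a neighbourhood of $\chi_0$, it agrees with the Fourier transform of a weakly measurable $G:X\to\LY$ such that $\int\no{G(x)}\de x<\infty$. Then $B$ is norm continuous near $\chi_0$. For instance, a continuous matrix valued function on $\R^d$ is regular wherever it lies locally in a Sobolev space $H^s$ with $s>d/2$.

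\begin{proposition}\label{fibre}
Let $Q=B\nu$, and let $V\subset\supp\nu$ be an open neighbourhood of $\chi_0$ on which $B$ is norm continuous. Then $\NN_{\chi_0}\subset\ker B(\chi_0)$. Equality holds if $B$ is regular at $\chi_0$ and there is $r>0$ such that the spectrum of $B(\chi)$ does not meet $(0,r)$ for any $\chi\in V$.
\end{proposition}
\begin{proof}
If $\varphi\in\NN$, then $B\hat\varphi$ is continuous on $V$ and vanishes $\nu$-almost everywhere, so it vanishes on $V$. This gives the inclusion.

For the equality put $B_0=B(\chi_0)$, and let $B=\hat G$ near $\chi_0$. Applying \eqref{freeze} to $G$, we find $n$ such that $H=k_n*G-k_nB_0$ satisfies $\int\no{H(x)}\de x\le r/4$. Moreover $\hat H=B-B_0$ on an open neighbourhood $V'\subset V$ of $\chi_0$. Take $k\in L^1(X)$ with $\hat k(\chi_0)=1$ and $\hat k=0$ outside $V'$.

For $\zeta\in\C$ with $|\zeta|=r/2$, the resolvent $R_\zeta=(\zeta-B_0)^{-1}$ has norm at most $2/r$. Hence $S_\zeta\psi=R_\zeta(H*\psi)$ defines an operator of norm at most $1/2$ on $L^1(X;\Y)$. Given $y\in\ker B_0$, the series
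\[
\varphi_\zeta=\sum_{j\ge0}S_\zeta^j(kR_\zeta y)
\]
converges in $L^1(X;\Y)$, uniformly in $\zeta$. Its Fourier transform is $\hat k(\chi)(\zeta-B(\chi))^{-1}y$ on $V'$ and $0$ elsewhere. Put
\[
\varphi=\frac1{2\pi i}\oint_{|\zeta|=r/2}\varphi_\zeta\de\zeta\in L^1(X;\Y).
\]
For $\chi\in V'$, the assumption on the spectrum shows that $\hat\varphi(\chi)$ is $\hat k(\chi)$ times the orthogonal projection of $y$ onto $\ker B(\chi)$. So $\varphi\in\NN$ by Lemma~\ref{null}, and $\hat\varphi(\chi_0)=y$.
\end{proof}

\begin{theorem}\label{explicit}
Let $Q=B\nu$. Suppose that, at every point $\chi$ of a dense open set $\Omega\subset\xh$, the density $B$ is regular and $B(\chi)$ has closed range. The following conditions are equivalent.
\begin{itemize}
\item[\rm (a)] $K$ is universal.
\item[\rm (b)] $\supp\nu=\xh$, and $B(\chi)$ is injective for a dense set of $\chi\in\Omega$.
\end{itemize}
\end{theorem}
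\begin{proof}
If (b) holds, Proposition~\ref{fibre} gives $\NN_\chi=\{0\}$ on a dense set, and Theorem~\ref{main} gives (a).

Assume (a). All the fibres equal $\Y$, so $\supp\nu\supset\supp Q=\xh$. Let $O\subset\Omega$ be open and non-empty, and put
\[
O_j=\{\chi\in O: B(\chi)^2\ge B(\chi)/j\}\qquad j\ge1 .
\]
This set is closed in $O$. It consists of the $\chi$ for which the spectrum of $B(\chi)$ does not meet $(0,1/j)$. A positive operator with closed range has such a gap, so the sets $O_j$ cover $O$. By Baire's theorem one of them contains a non-empty open set $V$. Proposition~\ref{fibre} gives $\ker B(\chi)=\NN_\chi=\{0\}$ for all $\chi\in V$.
\end{proof}

The range is always closed if $\dim\Y<\infty$. This gives a test that involves only the Fourier transform of the kernel.

\begin{corollary}\label{det}
Let $\Y=\C^n$ and suppose that the entries of $K_0$ are integrable. Then $K$ is universal if and only if the set $\{\chi:\det\hat K_0(\chi)\ne0\}$ is dense in $\xh$.
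\end{corollary}
\begin{proof}
By Fourier inversion $Q=\hat K_0\de\chi$, see \cite[Proposition 14]{cdtu}. Apply Theorem~\ref{explicit} with $\Omega=\xh$.
\end{proof}

\section{Universality without injectivity}

In this section $X$ need not be abelian. We determine on which groups a universal kernel can have a degenerate spectral density, first among all kernels and then among the finitely supported ones.

\subsection{Non-compact groups}\label{noncompact}

Given $a\in\Co(X;\Y)\cap L^2(X;\Y)$, consider the feature map $\gamma_xy=\scal y{a(\cdot\,x)}\in L^2(X)$. It gives
\begin{equation}\label{one}
K(x,t)=\int_Xa(sx)\otimes\overline{a(st)}\de s,
\end{equation}
which is translation invariant because ${\rm d}s$ is right invariant. The space $\HK$ consists of the functions
\begin{equation}\label{oneH}
f(x)=\int_Xu(s)a(sx)\de s\qquad u\in L^2(X).
\end{equation}
We have $\no f_\infty\le\no u_2\no a_2$, and $f\in\Co(X;\Y)$ when $u$ has compact support. So $K$ is a $\Co$-kernel. If $X$ is abelian, the Plancherel theorem gives $Q=(\hat a\otimes\overline{\hat a})\de\chi$, a density of rank at most one.

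\begin{theorem}\label{rankone}
Let $\dim\Y\ge2$.
\begin{itemize}
\item[\rm (i)] There is a universal kernel of the form \eqref{one} if and only if $X$ is not compact.
\item[\rm (ii)] Let $X$ be abelian and not compact, and let $0\le v\in\Co(X)$. The kernel in {\rm (i)} can be chosen so that $\no{K_0(\cdot)}\in L^p(X)$ for all $p>1$ and $\int v(x)\no{K_0(x)}\de x<\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) If $X$ is compact, the integral of every function \eqref{oneH} is a multiple of $\int a$. A non-zero constant orthogonal to $\int a$ then annihilates $\HK$.

Let $X$ be non-compact. Choose compactly supported continuous functions $h_0,h_1,\dots$, total in $\Co(X;\Y)$, with $\no{h_j}_\infty\le1$ and $\no{h_j}_1\le1$. Put $g_n=h_j$ when $n\geq1$ is an odd multiple of $2^j$, and let $C_n=\supp g_n$. Given points $t_1,t_2,\dots$ of $X$, write
\[
D_{kl}=t_k^{-1}t_lC_l,\qquad Z_n=\bigcup_{l<n}(D_{nl}\cup D_{ln}).
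\]
We choose $t_n$ inductively so that
\begin{itemize}
\item[(1)] $t_nC_n$ is disjoint from $t_lC_l$ for all $l<n$;
\item[(2)] $Z_n$ is disjoint from $Z_l$ for all $l<n$;
\item[(3)] $\int\no{g_n(t_n^{-1}x)}\de x\le1$.
\end{itemize}
The first two conditions hold as soon as $t_n$ lies outside a suitable symmetric compact set. Left translations by $t$ and by $t^{-1}$ multiply the Haar measure by reciprocal factors. So the third holds after replacing $t_n$ by its inverse if necessary. Define
\[
a(x)=\sum_{n\ge1}\frac1n\,g_n(t_n^{-1}x).
\]
The terms have disjoint supports. Hence $a\in\Co(X;\Y)$ and $\no a_p^p\le\sum n^{-p}<\infty$ for all $p>1$.

We claim that
\begin{equation}\label{overlap}
\sum_{(k,l):\,k\ne l}\frac1l\,1_{D_{kl}}(x)\le2\qquad x\in X .
\end{equation}
By the second condition, all the pairs contributing at a given $x$ have the same maximum $n$. The sets $D_{nl}$ with $l<n$ are pairwise disjoint by the first condition, so they contribute at most $1$. The sets $D_{kn}$ with $k<n$ contribute at most $(n-1)/n$. This proves \eqref{overlap}.

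In the series for $a(t_k\,\cdot)$, the $k$-th term is $g_k/k$, and the $l$-th term is bounded in norm by $l^{-1}1_{D_{kl}}$. If $I$ is a finite set of odd multiples of $2^j$, then \eqref{overlap} gives
\[
\Bigl\|\sum_{k\in I}a(t_k\,\cdot)-\Bigl(\sum_{k\in I}\frac1k\Bigr)h_j\Bigr\|_\infty\le2 .
\]
The sum $\sum_{k\in I}1/k$ can be made arbitrarily large. So each $h_j$ lies in the uniformly closed span of the left translates of $a$. Each such translate is a uniform limit of functions \eqref{oneH}, obtained by letting $u$ concentrate at a point. Thus $\HK$ is dense in $\Co(X;\Y)$ and $K$ is universal.

(ii) We have
\[
\no{K_0(x)}\le\int_X\no{a(s+x)}\no{a(s)}\de s=\sum_{k,l}\frac{b_{kl}(x)}{kl},
\]
where $b_{kl}\ge0$ has integral at most $1$ and vanishes outside $t_k-t_l+C_k-C_l$. Young's inequality shows that the middle term is in $L^p$ for all $p>1$. When choosing $t_n$, we can also require that $v\le2^{-n}$ on the sets $\pm(t_n-t_l+C_n-C_l)$ with $l<n$. Then
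\[
\int_Xv(x)\no{K_0(x)}\de x\le\no v_\infty\sum_nn^{-2}+\sum_n2n\,2^{-n}<\infty .\qedhere
\]
\end{proof}

Thus, among abelian groups, the cases settled in \cite{cdtu} ($X$ compact or $\Y=\C$) are the only ones in which \eqref{old} describes all the universal kernels. Also, integrability in Corollary~\ref{det} cannot be replaced by either of the weaker conditions in (ii).

\subsection{Countable groups and amenability}\label{countable}

Let now $X$ be countable and discrete. We call an operator {\em local} if it has the form
\[
(T\varphi)(x)=\sum_{s\in S}T_s\varphi(xs)\qquad\varphi:X\to\C^n,
\]
with $S\subset X$ finite and $T_s$ an $m\times n$ matrix. Local operators commute with left translations and are bounded on every $\ell^p$. Their products and adjoints are local.

A {\em finitely supported kernel} is a kernel with $\Y=\C^n$, for some $n$, such that $K_e$ has finite support. These are $\Co$-kernels, and they correspond to the positive local operators through
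\[
(L_K\varphi)(x)=\sum_{t\in X}K(x,t)\varphi(t).
\]
If $L_K=T^*T$ for a bounded operator $T$ between $\ell^2$ spaces, the feature map $\gamma_xy=T(y\delta_x)$ shows that $\HK=\ran T^*$. Taking $T=L_K^{1/2}$, we see that $\HK$ is continuously contained in $\ell^2(X;\C^n)$. Since $\sum_x\scal{K(x,t)y}{\varphi(x)}=\scal y{(L_K\varphi)(t)}$, duality gives the following facts.
\begin{itemize}
\item $K$ is compact-universal if and only if $L_K$ is injective on finitely supported functions.
\item $K$ is universal if and only if $L_K$ is injective on $\ell^1$.
\item For $2\le q<\infty$, $\HK$ is dense in $\ell^q$ if and only if $L_K$ is injective on $\ell^{q/(q-1)}$.
\end{itemize}
If $X$ is abelian, injectivity on $\ell^2$ is exactly condition \eqref{old} with $\nu={\rm d}\chi$.

\begin{theorem}\label{amen}
Let $X$ be a countable group and $2<q<\infty$. The following conditions are equivalent.
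\begin{itemize}
\item[\rm (a)] $X$ is amenable.
\item[\rm (b)] For every finitely supported universal kernel, $L_K$ is injective on $\ell^2$.
\item[\rm (c)] Every finitely supported compact-universal kernel is universal.
\item[\rm (d)] For every finitely supported kernel, density of $\HK$ in $\ell^q$ implies density in $\ell^2$.
\end{itemize}
If $X$ is not amenable, there is $m$ such that for every $n>m$ some finitely supported universal kernel with $\Y=\C^n$ has $L_K=T^*T$, where $T:\ell^2(X;\C^n)\to\ell^2(X;\C^m)$ is local.
\end{theorem}

By \cite[Theorem 1]{cdtu}, the exponent plays no role when density is required for all probability measures. Item (d) says that the analogous statement for the counting measure characterizes amenability.

We use three classical results. On $\C^N$ put $|v|_p=(N^{-1}\sum_i|v_i|^p)^{1/p}$, which increases with $p$.
\begin{itemize}
\item (F\o lner \cite{fol55}.) If $X$ is amenable, $S\subset X$ is finite and $\epsilon>0$, there is a non-empty finite $F\subset X$ with $|FS|\le(1+\epsilon)|F|$.
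\item (Kesten \cite{kes59}.) If $X$ is not amenable, the average of the right translations over some finite subset of $X$ has norm less than $1$ on $\ell^2(X)$.
\item (Kashin \cite{kas77}, see \cite[Chapter 6]{pis89}.) There is an absolute constant $c$ such that, for every $N$ divisible by $4$, some subspace $V\subset\C^N$ of dimension $3N/4$ satisfies $|v|_2\le c|v|_1$ for all $v\in V$. This is usually stated over $\R$; complexification at most doubles $c$.
\end{itemize}
The main step is the following.

\begin{proposition}\label{compress}
Let $X$ be non-amenable and $1\le p<2$. There is $m$ such that for every $n>m$ there is an injective local operator $\ell^p(X;\C^n)\to\ell^p(X;\C^m)$.
\end{proposition}
\begin{proof}
Choose $\delta>0$ with $3c^p\delta^{1-p/2}<1$. Taking a power of Kesten's average, we find $s_1,\dots,s_N\in X$, not necessarily distinct, such that
\[
(Au)(x)=\frac1N\sum_{i=1}^Nu(xs_i)
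\]
has norm at most $\delta$ on $\ell^2(X)$. Repeating the list four times, we may assume that $4$ divides $N$. Let $V$ be Kashin's subspace. For $\varphi,\psi:X\to V$ define $T(\varphi,\psi):X\to\C^N$ by
\[
T(\varphi,\psi)(x)_i=\varphi(x)_i-\psi(xs_i)_i\qquad i=1,\dots,N .
\]
This is a local operator with $3N/2$ input and $N$ output components.

Suppose that $\varphi,\psi\in\ell^p(X;V)$ and $T(\varphi,\psi)=0$. Put
\[
b(x,i)=|\varphi(x)_i|=|\psi(xs_i)_i|,\qquad\alpha(x)=|\varphi(x)|_2,\qquad\beta(x)=|\psi(x)|_2,
\]
and
\[
\sigma=\frac1N\sum_{x,i}b(x,i)^p=\sum_x|\varphi(x)|_p^p=\sum_x|\psi(x)|_p^p<\infty .
\]
By the choice of $V$, both $\sum_x\alpha(x)^p$ and $\sum_x\beta(x)^p$ are at most $c^p\sigma$. Let $R=\delta^{-1/2}$. We estimate the contribution to $\sigma$ of three classes of pairs $(x,i)$.

If $b(x,i)>R\alpha(x)$, then $\alpha(x)>0$ and $b(x,i)^p\le(R\alpha(x))^{p-2}b(x,i)^2$. Since $N^{-1}\sum_ib(x,i)^2=\alpha(x)^2$, these pairs contribute at most
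\[
R^{p-2}\sum_x\alpha(x)^p\le R^{p-2}c^p\sigma .
\]
The pairs with $b(x,i)>R\beta(xs_i)$ satisfy the same bound, by the change of variable $x'=xs_i$ for each $i$. For the remaining pairs $b(x,i)^p\le R^p\alpha(x)^{p/2}\beta(xs_i)^{p/2}$, so they contribute at most
\[
R^p\bigl\langle\alpha^{p/2},A(\beta^{p/2})\bigr\rangle_{\ell^2}\le R^p\delta c^p\sigma .
\]
As $R^{p-2}=R^p\delta=\delta^{1-p/2}$, we obtain $\sigma\le3c^p\delta^{1-p/2}\sigma$. Hence $\sigma=0$, and $T$ is injective on $\ell^p$.

Put $m=N$ and restrict the values of the input to an $(m+1)$-dimensional subspace of $V\oplus V$. The direct sum of the resulting operator with an identity is an injective local operator $\ell^p(X;\C^{k+1})\to\ell^p(X;\C^k)$, for any $k\ge m$. Composing these operators for $k=n-1,\dots,m$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{amen}]
For a bounded operator $W$ between spaces $\ell^2(X;\C^k)$ we denote its matrix blocks by $W(x,t)$. If $W$ commutes with left translations, then $W(x,t)=W(t^{-1}x,e)$.

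Assume (a). Conditions (b), (c) and (d) all follow once we show that, if $L_K$ is not injective on $\ell^2(X;\C^n)$, then it has a non-zero finitely supported null vector. We argue as in \cite{ele03}. The projection $\Pi$ onto the closure of $\ran L_K$ commutes with left translations and is not the identity. Hence $\tau=\tr\Pi(x,x)$ is independent of $x$ and $\tau<n$. Let $S=\supp K_e$, and choose a finite $F$ with $\tau|FS|<n|F|$. Let $\Pi'$ be the projection onto the image under $L_K$ of the functions supported in $F$. This image consists of functions supported in $FS$, and $\Pi'\le\Pi$. So its dimension is
\[
\sum_{x\in FS}\tr\Pi'(x,x)\le\tau|FS|<n|F| ,
\]
and $L_K$ is not injective on the functions supported in $F$.

Assume now that $X$ is not amenable. Let $T$ be given by Proposition~\ref{compress} for $p=q/(q-1)$ and any $n>m$, and define $K$ by $L_K=T^*T$. The operators $L_K$ and $T$ have the same null space in $\ell^2$, and $\ell^1\subset\ell^p\subset\ell^2$. So $K$ is universal and $\HK$ is dense in $\ell^q$. This proves the last assertion of the theorem.

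If $T$ were injective on $\ell^2$, its polar decomposition would give an isometry $W:\ell^2(X;\C^n)\to\ell^2(X;\C^m)$ commuting with left translations. Using Hilbert--Schmidt norms, we would get
\[
n=\sum_x\no{W(x,e)}_{\rm HS}^2=\sum_t\no{W(e,t)}_{\rm HS}^2=\tr(WW^*)(e,e)\le m,
\]
which is false. Thus (b) and (d) fail.

To disprove (c), split $\C^n=\C^m\oplus\C^{n-m}$ and write $T(\varphi_1,\varphi_2)=T'\varphi_1+T''\varphi_2$. For $\zeta\in\C$ put
\[
T^\zeta(\varphi_1,\varphi_2)=(T'-\zeta)\varphi_1+T''\varphi_2 .
\]
On the functions supported in a finite set $F$, the operator $T^\zeta$ is a finite matrix whose entries are polynomials in $\zeta$. It is injective for $\zeta=0$, so one of its minors of order $n|F|$ is a non-zero polynomial. Hence it is injective for all but finitely many $\zeta$.

There are countably many sets $F$. So we can choose $\zeta$ such that $T^\zeta$ is injective on all finitely supported functions and $|\zeta|$ exceeds the norm of $T'$ on $\ell^1$. Then $T'-\zeta$ is invertible on $\ell^1$, and $T^\zeta$ vanishes on $(-(T'-\zeta)^{-1}T''\varphi_2,\varphi_2)$ for every $\varphi_2\in\ell^1$. The kernel defined by $L_K=(T^\zeta)^*T^\zeta$ is therefore compact-universal and not universal.
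\end{proof}

\section{Examples}\label{examples}

We return to abelian groups. The first class of kernels comes from \cite{cmpy08}. A sufficient condition for it, with integrable $\kappa_i$, is given in \cite[Section 6]{cdtu}.

\begin{example}
Let $\kappa_1,\dots,\kappa_r$ be scalar kernels with spectral measures $\nu_1,\dots,\nu_r$, and let $B_1,\dots,B_r\in\LY$ be positive. The fibres of $K=\sum_i\kappa_iB_i$ are given by
\[
\Y_\chi^\perp=\bigcap_{i:\ \chi\in\supp\nu_i}\ker B_i ,
\]
where an empty intersection is $\Y$. Hence $K$ is universal if and only if this intersection is $\{0\}$ for every $\chi$.
\end{example}
\begin{proof}
Apply Lemma~\ref{null} with $\nu=\sum_i\nu_i$. By positivity of the $B_i$ and continuity of $\hat\varphi$, we have $\varphi\in\NN$ if and only if $B_i\hat\varphi=0$ on $\supp\nu_i$ for each $i$. So $\NN_\chi$ is contained in the intersection. Conversely, let $y$ be in the intersection. Take $k\in L^1(X)$ with $\hat k(\chi)=1$ and $\hat k=0$ on the sets $\supp\nu_i$ that do not contain $\chi$. Then $ky\in\NN$, so $y\in\NN_\chi$. Now use \eqref{perp} and Theorem~\ref{main}.
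\end{proof}

The next example shows that regularity cannot be replaced by continuity in Theorem~\ref{explicit}. It also shows that any characterization valid for all $2\times2$ kernels must detect whether a continuous function is somewhere locally a Fourier transform.

\begin{example}
Let $X=\Z$ and $\Y=\C^2$, and let $g$ be a continuous function on the circle $\xh$. Put $b=(-\overline g,1)$ and $Q=(b\otimes\overline b)\de\chi$. Then $K$ is universal if and only if $g$ is regular at no point. This is the case for a residual set of continuous functions $g$.
\end{example}
\begin{proof}
By Lemma~\ref{null}, $\varphi\in\NN$ if and only if $\hat\varphi_2=g\hat\varphi_1$. If $g=\hat G$ on a non-empty open set $U$, with $G\in\ell^1(\Z)$, then $(k,k*G)\in\NN$ whenever $\hat k$ vanishes outside $U$. So $K$ is not universal. Conversely, if $K$ is not universal, there is $\varphi\ne0$ in $\NN$ by Theorem~\ref{main} and \eqref{perp}. Then $\hat\varphi_1(\chi)\ne0$ for some $\chi$, and $g=\hat\varphi_2/\hat\varphi_1$ is regular at $\chi$ by the local form of Wiener's lemma.

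For a non-empty open arc $J$, consider the continuous functions that agree on $J$ with some $\hat G$, $G\in\ell^1(\Z)$. They form the range of a bounded operator defined on the Banach space of pairs $(g,G)$ with $g=\hat G$ on $J$. This range is proper. Otherwise, by rotations and a smooth partition of unity, every continuous function would have an absolutely convergent Fourier series. By the open mapping theorem the range is meagre, and it remains to let $J$ run over a countable base.
\end{proof}

Finally, the closed range assumption in Theorem~\ref{explicit} cannot be dropped, nor can the finite dimension of $\Y$ in Theorem~\ref{amen}.

\begin{example}
Let $X=\Z$ and $\Y=\ell^2(\{1,2,\dots\})$. Define $D(\chi)\in\LY$ by
\[
(D(\chi)y)_j=\chi(1)\,y_{j+1}-\frac j{j+1}\,y_j\qquad j\ge1,
\]
and let $Q=B\de\chi$ with $B(\chi)=D(\chi)^*D(\chi)$. Then $K_0$ is supported in $\{-1,0,1\}$ and $K$ is universal, but no $B(\chi)$ is injective.
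\end{example}
\begin{proof}
The density $B$ is a trigonometric polynomial of degree one, and the vector with components $\chi(1)^{-j}/j$ lies in $\ker B(\chi)$. Let $\varphi\in\NN$. Then $D\hat\varphi=0$, that is, $(j+1)\varphi(x+1)_{j+1}=j\varphi(x)_j$ for all $x$ and $j$. Hence $j\varphi(x+j)_j=c(x)$ does not depend on $j$, and $\no\varphi_1\ge|c(x)|\sum_j1/j$. This forces $c=0$ and $\varphi=0$. All the fibres equal $\Y$, and Theorem~\ref{main} applies.
\end{proof}

\appendix
\section{Local units}

The following lemma is classical, see \cite[Section 2.6]{rud62}. We prove it in the form used above.

\begin{lemma}\label{units}
Let $X$ be abelian and $\chi_0\in\xh$. There is a sequence $k_n\in L^1(X)$ with the following properties.
\begin{itemize}
\item[\rm (i)] Each $\hat k_n$ equals $1$ near $\chi_0$, and every neighbourhood of $\chi_0$ contains $\supp\hat k_n$ for large $n$.
\item[\rm (ii)] The functions $\omega_n(t)=\|k_n(\cdot-t)-\overline{\chi_0(t)}k_n\|_1$ are bounded by $4$ and tend to $0$ pointwise.
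\end{itemize}
\end{lemma}
\begin{proof}
Multiplication by $\chi_0$ reduces the claim to the case $\chi_0=1$. Denote by $|\cdot|$ the Haar measure of $\xh$. By outer regularity there are compact symmetric neighbourhoods $V_n,W_n$ of $1$ such that $|V_nW_n|\le4|V_n|$ and the sets $V_nW_n$ shrink to $1$. Let $g_n,h_n\in L^2(X)$ have Fourier transforms $1_{V_n}$ and $1_{V_nW_n}$, and put $k_n=g_nh_n/|V_n|$.

Then $\hat k_n=1_{V_n}*1_{V_nW_n}/|V_n|$ equals $1$ on $W_n$ and vanishes outside $V_n^2W_n$, which gives (i). Also $\no{k_n}_1\le\no{g_n}_2\no{h_n}_2/|V_n|\le2$, so $\omega_n\le4$. Put $\eta_n(t)=\sup_{\chi\in V_nW_n}|\chi(t)-1|$, which tends to $0$ for each $t$. By the Plancherel theorem, $\no{g_n(\cdot-t)-g_n}_2\le\eta_n(t)\no{g_n}_2$, and likewise for $h_n$. The Cauchy--Schwarz inequality then gives $\omega_n(t)\le4\eta_n(t)$.
\end{proof}

\end{document}
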